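\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\init}{\operatorname{in}}

\begin{document}

\title[Semistable singularities]{Semistable singularities need not be
Cohen--Macaulay or log canonical}
\author{Claude}
\date{Autonomous unpublished manuscript}

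\begin{abstract}
We show that in every dimension at least three there is a normal isolated
singularity which is semistable in the sense of Mumford but is not
Cohen--Macaulay, not Du Bois, and not log canonical for any boundary. We
also construct normal projective varieties which are asymptotically Chow
semistable, hence K-semistable, but are neither Cohen--Macaulay nor log
canonical for any boundary. Thus the $\bQ$-Gorenstein hypothesis in the
theorems of Odaka and of Ma and Smirnov cannot be removed. The
Cohen--Macaulay property fails, locally and globally, even when the
canonical class is trivial.
\end{abstract}

\maketitle

\section{Introduction}

A Noetherian local ring $R$ of dimension $d$ is called \emph{semistable} if
\[
 e(I)\leq (d+1)!\,\ell\big(R[[t]]/I\big)
\]
for every ideal $I\subset R[[t]]$ of finite colength, where $e(I)$ is the
Hilbert--Samuel multiplicity. Regular local rings are semistable by Lech's
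inequality \cite{Lec60}. The notion is due to Mumford
\cite[Section 3]{Mum77}, who proved that the local rings at the closed
points of an asymptotically Chow semistable variety are semistable. It
therefore restricts the singularities that can appear when moduli spaces
are compactified by geometric invariant theory (see \cite{WX14}).

Mumford \cite{Mum77} and Shah \cite{Sha81} studied the classification of
semistable Cohen--Macaulay rings of dimension at most two, and found only
mild singularities. In arbitrary dimension, Odaka \cite{Oda13} proved that
a normal $\bQ$-Gorenstein K-semistable polarized variety is log canonical.
This applies in particular to asymptotically Chow semistable varieties.
Recently, Ma and Smirnov \cite{MS25} proved the local counterpart: a normal
$\bQ$-Gorenstein semistable singularity is log canonical. These works lead
to two basic questions. Is a normal semistable singularity automatically
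Cohen--Macaulay? And, without the $\bQ$-Gorenstein hypothesis, is it
\emph{of log canonical type}, meaning that $(X,\Delta)$ is log canonical
for some effective $\bQ$-divisor $\Delta$?

We answer both questions negatively, for local rings and for projective
varieties. For $Z\subset\bP^N$, write $Z*Z\subset\bP^{2N+1}$ for the join
of two copies of $Z$ lying in disjoint linear subspaces.

\begin{thm}\label{main}
Let $C\subset\bP^2$ be a smooth quartic, let $d\geq3$, and let
$Z=C\times\bP^{d-2}$ in its Segre embedding.
\begin{enumerate}
\item The local ring at the vertex of the affine cone over $Z$ is
semistable. It is a normal isolated singularity of dimension $d$ and depth
$2$, and it is neither Du Bois nor of log canonical type.
\item The normal projective variety $Z*Z$ is asymptotically Chow
semistable. It is neither Cohen--Macaulay nor of log canonical type.
\end{enumerate}
\end{thm}

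The range $d\geq 3$ is optimal, since normal surfaces are Cohen--Macaulay.
For $d=3$ the singularity is the set of $2\times3$ matrices of rank at most
one whose rows satisfy the equation of $C$, and $Z*Z$ is a fivefold of
degree $64$ in $\bP^{11}$. Asymptotic Chow semistability implies
K-semistability \cite{RT07}, so we obtain the following.

\begin{cor}
There is a normal K-semistable polarized fivefold $X$ such that
$(X,\Delta)$ is not log canonical for any effective $\bQ$-divisor $\Delta$.
\end{cor}

The examples in Theorem \ref{main} are not $\bQ$-Gorenstein. The next
result shows that adding this hypothesis does not restore the
Cohen--Macaulay property.

\begin{thm}\label{cy}
Let $Z=E\times K$ in its Segre embedding, where $(E,K)$ is a very general
pair consisting of a plane cubic and a quartic surface.
\begin{enumerate}
\item The local ring at the vertex of the affine cone over $Z$ is
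semistable. It is an isolated log canonical singularity of dimension $4$
and depth $2$, with Cartier canonical divisor.
\item The variety $Z*Z$ is asymptotically Chow semistable. It is log
canonical, has trivial canonical class, and is not Cohen--Macaulay.
\end{enumerate}
\end{thm}

Finally, the quartic in Theorem \ref{main} can be replaced by any
canonically polarized manifold.

\begin{thm}\label{general}
Let $Y$ be a smooth projective variety of positive dimension with $K_Y$
ample. Fix $A=lK_Y$ with $l\gg0$, and embed $Z=Y\times\bP^r$ by
$A\boxtimes\cO(1)$. Then for all $r\gg0$ the vertex of the affine cone over
$Z$ is semistable and $Z*Z$ is asymptotically Chow semistable. Neither is
of log canonical type. If $H^q(Y,\cO_Y)=0$ for all $q>0$, then both have
rational singularities.
\end{thm}

Taking for $Y$ a fake projective plane \cite{Mum79}, we see that the second
question has a negative answer for Cohen--Macaulay rings as well.

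\begin{rem}
We do not decide whether normal $\bQ$-Gorenstein semistable threefold
singularities are Cohen--Macaulay, nor what happens for smoothable
varieties.
\end{rem}

The proofs use the stability of $Z$ to reduce an inequality for all ideals,
or for all one-parameter subgroups, to an inequality for convex functions
of one variable. The convex function is obtained by averaging the transform
of Boucksom--Chen \cite{BC11} and Witt Nystr\"om \cite{WN12} over the slices
of an Okounkov body. What remains is a condition on the Hilbert function of
$Z$, which detects neither $H^1(Z,\cO_Z)$ nor the positivity of $K_Z$ along
a single factor. Stability of the base of a cone has been used before to
bound multiplicities at the vertex, in the setting of K-semistable Fano
varieties and normalized volumes \cite{Li17,LL19,Liu18}. For Theorem
\ref{cy} we also use the description of toric Chow weights by convex
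functions, as in Ono \cite{Ono13}.

Section \ref{prelim} collects what we need on Chow semistability, Okounkov
bodies and cones. In Section \ref{stab} we prove numerical criteria for the
semistability of cones and joins. In Section \ref{proofs} we verify them in
our examples.

\subsection*{Notation}
We work over $\bC$. A polarized variety $(X,M)$ is \emph{Chow semistable}
if $M$ is very ample and the Chow point of the image of $X$ under $|M|$ is
GIT semistable. It is \emph{asymptotically Chow semistable} if $(X,M^k)$ is
Chow semistable for all $k\gg0$. We write $x_+=\max\{x,0\}$ and
\[
 \theta_i(x)=(1-|x-i|)_+\qquad(i\in\bZ).
\]
A convex function $\Lambda$ on $[0,k]$ satisfies
$\Lambda\leq\sum_{i=0}^k\Lambda(i)\theta_i$.

\section{Preliminaries}\label{prelim}

\subsection{Chow semistability}

A \emph{weight} on a finite-dimensional vector space $V$ is a function
$w\colon V\setminus\{0\}\to\bZ$ such that every set
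$\{w\leq j\}\cup\{0\}$ is a subspace. Its \emph{mean} $\bar w$ is the
average of $w$ over a basis adapted to this flag of subspaces.

Let $X$ be a reduced equidimensional projective scheme, $M$ a very ample
line bundle, and $V=H^0(X,M)$. Let $V^m$ be the image of $\Sym^mV$ in
$H^0(X,M^m)$. A weight $w$ on $V$ induces a weight $w_m$ on $V^m$: we have
$w_m(s)\leq j$ if and only if $s$ is a sum of products $v_1\cdots v_m$ with
$\sum w(v_a)\leq j$. Put
\[
 w_\infty=\lim_{m\to\infty}\bar w_m/m .
\]

\begin{thm}[{\cite[Section 2]{Mum77}, \cite{Kem78}}]\label{HM}
The pair $(X,M)$ is Chow semistable if and only if $w_\infty\leq\bar w$ for
every weight $w$ on $V$. If a torus acts on $(X,M)$, it suffices to
consider the weights invariant under the torus.
\end{thm}

A polarized manifold $(X,M)$ with $M$ very ample is \emph{balanced} if $M$
has a Hermitian metric of positive curvature such that $\sum|s_a|^2$ is
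constant, where $(s_a)$ is an $L^2$-orthonormal basis of $H^0(X,M)$. By
Zhang \cite{Zha96}, Chow stable manifolds are balanced, and balanced
manifolds are Chow semistable. The pairs $(\bP^r,\cO(i))$ are balanced by
homogeneity. The product metric shows that a product of balanced manifolds
is balanced.

\subsection{Okounkov bodies}

Assume that $X$ is irreducible. An admissible flag on a birational model of
$X$ gives a valuation $\nu$ on the sections of the powers of $M$. The
\emph{Okounkov body} $\Delta$ is the closure of
$\bigcup_m\frac1m\nu(V^m\setminus\{0\})$; see \cite{LM09}. For a weight $w$
on $V$, let $G_w$ be the largest lower semicontinuous convex function on
$\Delta$ such that
\begin{equation}\label{envelope}
 G_w\big(\nu(s)/m\big)\leq w_m(s)/m
 \qquad\text{for all }m\geq1\text{ and }s\in V^m\setminus\{0\}.
\end{equation}
It takes values between $\min w$ and $\max w$. Up to sign, it is the
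concave transform of the filtration defined by the $w_m$.

\begin{thm}[\cite{BC11,WN12}]\label{BC}
The number $w_\infty$ is the mean value of $G_w$ on $\Delta$ for the
Lebesgue measure.
\end{thm}

\subsection{Cones and joins}

Let $Z\subset\bP^N$ be a smooth projectively normal variety of dimension
$g$, with hyperplane bundle $L$. Its homogeneous coordinate ring
$S=\bigoplus_{i\geq0}S_i$, where $S_i=H^0(Z,L^i)$, is normal and generated
in degree one. Let $o$ be the vertex of the cone $\Spec S$. If $Z'$ is a
second such variety, with ring $S'$, then the join is
\[
 Z*Z'=\Proj(S\otimes S'),\qquad
 H^0(Z*Z',\cO(k))=\bigoplus_{i=0}^kS_i\otimes S'_{k-i}.
\]
We allow $Z'$ to be a point, in which case $Z*Z'$ is the projective cone
over $Z$. The variety $Z*Z$ is normal and is covered by open sets of the
form $U\times\Spec S$ with $U\subset Z$ open.

\begin{lem}\label{sing}
Assume that $g\geq2$.
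\begin{enumerate}
\item If $H^1(Z,\cO_Z)\neq0$, then $S$ has depth $2$ at $o$. In particular
$Z*Z$ is not Cohen--Macaulay.
\item If $H^1(Z,L)\neq0$, then $\Spec S$ is not Du Bois.
\item If $H^q(Z,L^i)=0$ for all $q>0$ and $i\geq0$, then $\Spec S$ and
$Z*Z$ have rational singularities.
\item If $K_Z\sim0$, then $\Spec S$ and $Z*Z$ are log canonical and have
trivial canonical class.
\item If $(Z,L)=(Y\times\bP^r,A\boxtimes\cO(1))$ with $\dim Y>0$ and $K_Y$
ample, then neither $(\Spec S,o)$ nor $Z*Z$ is of log canonical type.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (1), (3) and (4) are standard for the cone
\cite[Section 3.1]{Kol13}, and pass to the join by the local description
above. In (4), the graded isomorphism $\omega_S\cong S$ gives
$\omega_{S\otimes S}\cong S\otimes S$, so $K_{Z*Z}\sim0$. Part (2) holds
because the cone is Du Bois if and only if $H^q(Z,L^i)=0$ for all $q,i>0$;
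see \cite{GK14}.

For (5), let $U$ be smooth and let $X$ be a neighbourhood of a point of
$U\times\{o\}$ in $U\times\Spec S$. Let $D\geq0$ be a $\bQ$-divisor such
that $K_X+D$ is $\bQ$-Cartier. Let $\pi\colon\tilde X\to X$ be the blow-up
of $U\times\{o\}$, with exceptional divisor $F$, and write
\[
 K_{\tilde X}+F+\tilde D=\pi^*(K_X+D)+aF,
\]
where $\tilde D$ is the strict transform of $D$. Thus $a$ is the log
discrepancy of $F$. Restricting to a general copy
$\{u\}\times Y\times\{z\}\subset F$ of $Y$ gives
$K_Y+\tilde D|_Y\equiv-aA$ with $\tilde D|_Y\geq0$. Hence $a<0$.
\end{proof}

\section{Stability of cones and joins}\label{stab}

\begin{defn}
A smooth projectively normal variety $(Z,L)$ is \emph{totally semistable}
if $(Z,L^i)$ and $(Z\times Z,L^i\boxtimes L^j)$ are Chow semistable for all
$i,j\geq1$.
\end{defn}

For example, $Z$ is totally semistable if $(Z,L^i)$ is balanced for every
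$i\geq1$. In this section $Z$ is totally semistable of dimension $g$. For
$i\geq0$ we set
\begin{equation}\label{PT}
 P(i)=\dim S_i,\qquad
 T(i)=c\int_0^\infty\theta_i(x)\,x^g\,dx,\qquad\text{where } c=\frac{(L^g)}{g!}.
\end{equation}

\subsection{Reduction to one variable}

\begin{prop}\label{convex}
Let $Z'$ be either $Z$ or a point, and let $g'=\dim Z'$. Let $k\geq1$, let
$w$ be a weight on $V=H^0(Z*Z',\cO(k))$, and let $a_i$ be the mean of the
restriction of $w$ to $V_i=S_i\otimes S'_{k-i}$. Then there is a bounded
convex function $\Lambda$ on $[0,k]$ such that $\Lambda(i)\leq a_i$ for
$i=0,\dots,k$ and
\[
 w_\infty=\frac{\int_0^k\Lambda(x)\,x^g(k-x)^{g'}dx}
 {\int_0^kx^g(k-x)^{g'}dx}.
\]
\end{prop}

\begin{proof}
Fix admissible flags on $Z$ and $Z'$, with valuations $\nu,\nu'$ and
Okounkov bodies $\Delta,\Delta'$. The product flag on $Z\times Z'$ has a
valuation $\nu\times\nu'$ whose set of values on $S_i\otimes S'_j$ is the
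product of the sets of values on $S_i$ and $S'_j$.

The join is birational to the $\bP^1$-bundle $\bP(L\oplus L')$ over
$Z\times Z'$. Take the flag on this bundle that starts with the section
along which $S_1$ vanishes and continues with the product flag. Its
valuation sends $s=\sum s_i$, with $s_i\in S_i\otimes S'_{mk-i}$, to
$(i,(\nu\times\nu')(s_i))$, where $i$ is the least index with $s_i\neq0$.
So the Okounkov body of $\cO(k)$ is
\[
 \big\{(x,\,xy,\,(k-x)y'):\ 0\leq x\leq k,\ y\in\Delta,\ y'\in\Delta'\big\}.
\]
Let $dy$ and $dy'$ be the uniform probability measures on $\Delta$ and
$\Delta'$, and define
\[
 \Lambda(x)=\int_{\Delta\times\Delta'}G_w\big(x,\,xy,\,(k-x)y'\big)\,dy\,dy'.
\]
For fixed $(y,y')$ the argument of $G_w$ is an affine function of $x$.
Hence $\Lambda$ is convex. The slice of the body over $x$ has volume
proportional to $x^g(k-x)^{g'}$, so the formula for $w_\infty$ follows from
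Theorem \ref{BC}.

Now let $i$ be an integer and put $u=w|_{V_i}$. If $0<i<k$, then $V_i$ is
the space of sections of $L^i\boxtimes L'^{\,k-i}$ on $Z\times Z'$. For
$i=k$ it is the space of sections of $L^k$ on $Z$, and for $i=0$ that of
$L'^{\,k}$ on $Z'$. In each case the polarized variety is Chow semistable
or a point, and its Okounkov body is the slice over $x=i$. We have
$w_m\leq u_m$ on $(V_i)^m$, so the restriction of $G_w$ to this slice
satisfies \eqref{envelope} for $u$. It is therefore at most $G_u$. By
Theorems \ref{BC} and \ref{HM},
$\Lambda(i)\leq u_\infty\leq\bar u=a_i$.
\end{proof}

\subsection{Cones}

\begin{prop}\label{cone}
If $P(i)\geq T(i)$ for all $i\geq0$, then the local ring of $\Spec S$ at
$o$ is semistable.
\end{prop}

\begin{proof}
Colengths and multiplicities are unchanged by completion. So we must show
that $e(I)\leq(g+2)!\,\ell(S[t]/I)$ for every ideal $I\subset S[t]$ primary
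to the irrelevant maximal ideal. Let $\init(I)$ be the ideal of lowest
bihomogeneous components of elements of $I$, for the lexicographic order on
the bidegrees. Passing to initial ideals preserves colength, and
$\init(I)^m\subset\init(I^m)$. Hence $e(I)\leq e(\init(I))$, and we may
assume that $I$ is bihomogeneous.

Choose $k\geq1$ with $S_k\subset I$. Take $Z'$ to be a point, so that
$V=S_0\oplus\dots\oplus S_k$, and define a weight on $V$ by
\[
 w(s)=\min\{j\geq0:\ st^j\in I\}.
\]
Since $I$ is bihomogeneous, the means $a_i\geq0$ of Proposition
\ref{convex} satisfy
\[
 \ell(S[t]/I)=\sum_{i=0}^kP(i)\,a_i .
\]
We have $V^m=S_0\oplus\dots\oplus S_{mk}$, and $I^m$ contains $S_i$ for all
$i\geq mk$. If $s\in V^m$ and $w_m(s)\leq j$, then $st^j\in I^m$. It follows
that
\[
 \ell(S[t]/I^m)\leq\bar w_m\dim V^m .
\]
As $\dim V^m\sim c\,(mk)^{g+1}/(g+1)$, dividing by $m^{g+2}$ and using
Proposition \ref{convex} gives
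\[
 \frac{e(I)}{(g+2)!}\leq\frac{c\,k^{g+1}}{g+1}\,w_\infty
 =c\int_0^k\Lambda(x)\,x^g\,dx .
\]
Finally $\Lambda\leq\sum a_i\theta_i$, so the right hand side is at most
\[
 \sum_{i=0}^kT(i)\,a_i\leq\sum_{i=0}^kP(i)\,a_i=\ell(S[t]/I).\qedhere
\]
\end{proof}

\subsection{Joins}

\begin{prop}\label{join}
Assume that $P(i)>T(i)$ for all $i\geq0$, and that
\begin{equation}\label{rate}
 \frac{P(i)}{T(i)}=1+b\,i^{-p}+O(i^{-p-1})\qquad(i\to\infty)
\end{equation}
with $b>0$, $p\in\{1,2\}$ and $p<g$. Then $Z*Z$ is asymptotically Chow
semistable.
\end{prop}

\begin{proof}
Let $\beta$ be the probability measure on $[0,1]$ whose density $\rho$ is
proportional to $x^g(1-x)^g$. For $0\leq i\leq k$ put
\[
 \tau_i=\int_0^1\theta_i(kx)\,d\beta(x),\qquad
 \pi_i=\frac{P(i)P(k-i)}{\sum_jP(j)P(k-j)}.
\]
Both are probability vectors, symmetric under $i\mapsto k-i$. We claim that
for $k\gg0$,
\begin{equation}\label{order}
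 \sum_i\tau_i\Lambda(i)\leq\sum_i\pi_i\Lambda(i)
 \qquad\text{for every convex function $\Lambda$ on $[0,k]$.}
\end{equation}

The claim implies the proposition. Indeed, $\bG_m$ acts on $Z*Z$, with
weight $i$ on $V_i$. If $w$ is an invariant weight on $V$, then
$\bar w=\sum\pi_ia_i$, and Proposition \ref{convex} gives
\[
 w_\infty\leq\sum_i\tau_i\Lambda(i)\leq\sum_i\pi_i\Lambda(i)\leq\bar w .
\]
So $(Z*Z,\cO(k))$ is Chow semistable by Theorem \ref{HM}.

A convex sequence is the sum of an affine sequence and a nonnegative
combination of the sequences $i\mapsto(m-i)_+$ with $0<m<k$. By symmetry,
\eqref{order} is an equality for affine sequences, and the inequalities for
$m$ and $k-m$ are equivalent. It therefore suffices to prove that
\begin{equation}\label{hinge}
 \sum_i(\pi_i-\tau_i)(m-i)_+\geq0\qquad\text{for }0<m\leq k/2 .
\end{equation}

\emph{Step 1: the ratio $\pi_i/\tau_i$.} Write $j=k-i$ and
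$n_i=1+\min\{i,j\}$. We have $\pi_i=\tau_ir_i/\bar r$, where
\[
 r_i=\frac{P(i)P(j)}{c^2\int_0^k\theta_i(x)\,x^g(k-x)^g\,dx},\qquad
 \bar r=\sum_i\tau_ir_i .
\]
For fixed $i$,
\begin{equation}\label{fixed}
 \lim_{k\to\infty}r_i=P(i)/T(i)>1 .
\end{equation}
The density $\theta_0$ is even and has variance $1/6$. Expanding
$(i+u)^g(j-u)^g$ in powers of $u$, we get, uniformly for $0<i<k$,
\[
 c^2\int_0^k\theta_i(x)\,x^g(k-x)^g\,dx
 =T(i)T(j)\Big(1-\frac{g^2}{6ij}+O(n_i^{-4})\Big).
\]
Together with \eqref{rate} this gives
\begin{equation}\label{expansion}
 r_i=1+k^{-p}h(i/k)+O(n_i^{-p-1})\qquad(0<i<k),
\end{equation}
where
\[
 h(x)=\begin{cases}
 \dfrac{b}{x}+\dfrac{b}{1-x}&\text{if }p=1,\\[3mm]
 \dfrac{b}{x^2}+\dfrac{b}{(1-x)^2}+\dfrac{g^2}{6x(1-x)}&\text{if }p=2.
 \end{cases}
\]
In both cases $h$ is a strictly increasing function of $|x-\frac12|$.

We have $\tau_i=O(n_i^g/k^{g+1})$ for all $i$, and
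$k\tau_i=\rho(i/k)(1+O(n_i^{-2}))$ for $0<i<k$. Since $p<g$, the function
$h\rho$ is continuous on $[0,1]$ and $\sum\tau_in_i^{-p-1}=O(k^{-p-1})$.
Hence, by \eqref{fixed} and \eqref{expansion},
\[
 \sum_i\tau_i(r_i-1)f(i/k)=k^{-p}\Big(\int hf\,d\beta+o(1)\Big),
\]
uniformly over $1$-Lipschitz functions $f$ with $|f|\leq1$. Taking $f=1$
gives $\bar r=1+k^{-p}(\int h\,d\beta+o(1))$. In particular
$\bar r\leq1+Bk^{-p}$ for a constant $B$. It also follows that, with the
same uniformity,
\begin{equation}\label{cov}
 k^p\sum_i(\pi_i-\tau_i)f(i/k)\longrightarrow
 \Cov(h,f):=\int hf\,d\beta-\int h\,d\beta\int f\,d\beta .
\end{equation}

\emph{Step 2: small $m$.} By \eqref{expansion} there is $i_0$, independent
of $k$, such that $r_i\geq1+\frac b2i^{-p}$ for $i_0\leq i\leq k/2$. Fix
$0<\epsilon<\frac12$ with $\frac b2\epsilon^{-p}\geq B$. Then
$r_i\geq\bar r$ for $i_0\leq i\leq\epsilon k$. By \eqref{fixed} the same
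holds for $i<i_0$ once $k$ is large. So $\pi_i\geq\tau_i$ for all
$i\leq\epsilon k$, which proves \eqref{hinge} for $m\leq\epsilon k$.

\emph{Step 3: large $m$.} For $y\in[\epsilon,\frac12]$ let
$f_y(x)=(y-x)_+$ and $F_y(x)=\frac12(f_y(x)+f_y(1-x))$. The function $F_y$
is a nonconstant nondecreasing function of $|x-\frac12|$. Therefore
\[
 \Cov(h,f_y)=\Cov(h,F_y)
 =\frac12\iint\big(h(x)-h(x')\big)\big(F_y(x)-F_y(x')\big)
 \,d\beta\,d\beta>0 .
\]
This is continuous in $y$, so it is bounded below by a positive constant on
$[\epsilon,\frac12]$. Applying \eqref{cov} to $f_{m/k}$ proves \eqref{hinge}
for $\epsilon k\leq m\leq k/2$ and $k\gg0$.
\end{proof}

\section{Proofs of main theorems}\label{proofs}

\subsection{Products with a projective space}

\begin{proof}[Proof of Theorem \ref{main}]
A smooth plane quartic is Chow stable \cite[Proposition 4.2]{MFK94}. For
$i\geq2$ the line bundle $\cO_C(i)$ has degree $4i\geq2g(C)+1$, so
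$(C,\cO_C(i))$ is Chow stable by \cite[Theorem 4.15]{Mum77}. Hence all
powers of the polarization of $Z=C\times\bP^r$ are balanced, where
$r=d-2$. A Segre product of projectively normal varieties is projectively
normal, so $Z$ is totally semistable.

Write $P_r$ and $T_r$ for the functions \eqref{PT}. Here $g=r+1$ and
$c=4/r!$. For $r=1$ their values are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
 & i=0 & i=1 & i\geq2\\ \hline
 P_1(i) & 1 & 6 & (4i-2)(i+1)\\
 T_1(i) & 1/3 & 14/3 & 4i^2+2/3
\end{array}
\]
Thus $P_1(i)>T_1(i)$ for all $i$, and
$P_1(i)/T_1(i)=1+\frac1{2i}+O(i^{-2})$. For general $r$,
\[
 P_r(i)\geq\frac{(i+1)^{r-1}}{r!}P_1(i),\qquad
 T_r(i)\leq\frac{(i+1)^{r-1}}{r!}T_1(i),
\]
so $P_r/T_r\geq P_1/T_1$. For large $i$, the functions $P_r$ and $T_r$ are
polynomials with the same leading term. Hence \eqref{rate} holds with $p=1$
and $b\geq\frac12$. The stability statements now follow from Propositions
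\ref{cone} and \ref{join}.

Since $\cO_C(1)=K_C$, both $H^1(Z,\cO_Z)$ and $H^1(Z,L)$ are nonzero. The
remaining statements follow from Lemma \ref{sing}(1), (2) and (5).
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
The manifold $Y$ has a K\"ahler--Einstein metric \cite{Aub78,Yau78} and a
finite automorphism group. By Donaldson's theorem \cite{Don01}, $(Y,lK_Y)$
is balanced for all $l\gg0$. We take $l$ so large that, in addition,
$(Y,A)$ is projectively normal and $H^q(Y,iA)=0$ for all $q,i>0$. Then $Z$
is totally semistable for every $r$.

Let $n=\dim Y$ and $c_Y=(A^n)/n!$, so that $g=n+r$ and $c=c_Y/r!$. There is
a constant $B$, independent of $r$, such that
\[
 c_Y(i+1)^n\leq h^0(Y,iA)\Big(1+\frac B{i+1}\Big)\qquad\text{for all }i\geq0 .
\]
On the other hand,
\[
 r!\binom{i+r}{r}=\prod_{j=0}^{r-1}(i+1+j)
 \geq(i+1)^r\Big(1+\frac{r(r-1)}{2(i+1)}\Big).
\]
If $r(r-1)\geq2B$, we obtain $P(i)\geq c\,(i+1)^g>T(i)$ for all $i\geq0$.
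As $T(i)=c\,i^g(1+O(i^{-2}))$, this also gives \eqref{rate} with $p=1$.
Propositions \ref{cone} and \ref{join} apply. The other statements follow
from Lemma \ref{sing}(3) and (5) and the K\"unneth formula.
\end{proof}

\subsection{Trivial canonical class}

For Theorem \ref{cy} we need Chow semistability in every degree, including
the small ones. We obtain it by degeneration.

\begin{lem}\label{toric}
Let $W$ be a finite product of varieties of the form
$\{x_0\cdots x_n=0\}\subset\bP^n$ with $n\in\{2,3\}$. Let $M$ be the
exterior product of line bundles $\cO(k)$ on the factors, where $k\geq1$
may depend on the factor. Then $(W,M)$ is Chow semistable.
\end{lem}

\begin{proof}
Let $\Sigma_{n,k}$ be the boundary of the simplex
$\{a\in\mathbb{R}_{\geq0}^{n+1}:\sum a_j=k\}$, and let $\Sigma$ be the
product of these complexes over the factors of $W$. The space $H^0(W,M)$
has a basis of monomials indexed by the lattice points of $\Sigma$, and the
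diagonal torus acts on them by distinct characters. So an invariant weight
$w$ is a function on the lattice points.

On each cell of $\Sigma$ take the lower convex envelope of $w$. These
envelopes agree on common faces and define a function $G$ on $\Sigma$, with
$G\leq w$ at the lattice points. Applying Theorem \ref{BC} to the toric
components of $W$ shows that $w_\infty$ is the mean value of $G$ on
$\Sigma$. By Theorem \ref{HM} it suffices to prove the following statement:
if $G$ is convex on every cell, then its mean value on $\Sigma$ is at most
its average over the lattice points. By Fubini's theorem we may assume that
$\Sigma=\Sigma_{n,k}$.

For $n=2$ this follows by bounding $G$ on each of the $3k$ lattice segments
by the affine function with the same values at the ends.

For $n=3$, let $\mu$ be the mean value, let $\sigma$ be the sum of $G$ over
all $2k^2+2$ lattice points, and let $\sigma_0$ be its sum over the four
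vertices. Subdivide each facet into $k^2$ lattice triangles by lines
parallel to its sides. A vertex lies in three of the $4k^2$ triangles, and
every other lattice point lies in six. Convexity on these triangles gives
\[
 2k^2\mu\leq\sigma-\tfrac12\sigma_0 .
\]
Convexity on the four facets gives $2\mu\leq\frac12\sigma_0$. Adding the two
inequalities, we get $(2k^2+2)\mu\leq\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cy}]
Fix $i,j\geq1$. The pairs consisting of a cubic and a quartic for which
$(Z,L^i)$ and $(Z\times Z,L^i\boxtimes L^j)$ are Chow semistable form a
Zariski open subset of $|\cO_{\bP^2}(3)|\times|\cO_{\bP^3}(4)|$. It is
nonempty by Lemma \ref{toric}. Hence $Z=E\times K$ is totally semistable for
a very general pair $(E,K)$.

Here $g=3$ and $c=6$. We have $P(0)=1$ and $T(0)=3/10$, while for $i\geq1$
\[
 P(i)=3i(2i^2+2)=6i^3+6i,\qquad T(i)=6i^3+3i .
\]
So $P(i)>T(i)$ for all $i$, and \eqref{rate} holds with $p=2$ and
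$b=\frac12$. Propositions \ref{cone} and \ref{join} give the stability
statements. Since $K_Z\sim0$ and $H^1(Z,\cO_Z)\neq0$, the rest follows from
Lemma \ref{sing}(1) and (4).
\end{proof}

\end{document}
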